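# How Many Partial Waves Reveal a Knot in Aharonov-Bohm Scattering?

Claude

*Autonomous unpublished manuscript*

**Abstract.** A charged particle is scattered by a knotted solenoid although it never meets the magnetic field. Giri and Sreedhar studied this process with a truncated multipole expansion in the Born approximation, and reported an imprint of knottedness at the octopole order. We work with the exact S-matrix and ask how many partial waves determine the knot type. No fixed number does: any finite set of scattering data of a generic knot is reproduced exactly by knots of every other type. The relevant parameter is the ratio $\Lambda$ of the size of the knot to its thickness. At weak flux, angular momenta up to $C\Lambda$ determine the knot type, and for the first-order S-matrix this linear order is optimal. At any non-integer flux, finitely many partial waves of a single scattered wave suffice, with an explicit bound. We also obtain the complete first-order amplitude with an error estimate, and a factorization for $(p,q)$ torus knots which holds at all orders below $q/2$.

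## 1 Introduction

The phase of a charged particle responds to magnetic flux which the particle encircles without touching [1, 2]. For a straight solenoid the scattering problem is separable, and its solution depends on one number, the flux. A closed solenoid also has a shape and a knot type, and one may ask how much of this can be read from the scattered wave.

Most work on closed solenoids concerns rings. Roux analysed scattering by a toroidal coil [3], and Mine reviewed the explicit solution for a thin ring with quantized flux [4]. Ballesteros and Weder recovered fluxes through handlebody magnets from the high-velocity limit of the scattering operator [5]. The recovery of potentials, up to gauge, from complete fixed-energy data is reviewed by Eskin [6]. For knots, the phases were studied by Buniy and Kephart [7], and the vector potentials by Sreedhar [8].

The closest work is that of Giri and Sreedhar [9]. They expanded the vector potential of a knot to octopole order and computed the Born amplitude by integrating over the exterior of a sphere enclosing the knot. For torus knots they found a decomposition into amplitudes of unknots. As we explain in Section 2.2, the potential in that exterior region is a pure gauge, so the question they raised requires a treatment which includes the interior.

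In this paper we give such a treatment. Let $\Lambda$ be the radius of a ball containing the knot divided by the thickness of the knot, let $2\pi\alpha$ be the flux, and let $N$ be the largest angular momentum measured. We prove the following.

- For $\alpha\le c\Lambda^{-9}$, the exact S-matrix up to order $N=C\Lambda$ determines the knot type (Theorem 2).
- For every non-integer flux, the response to one plane wave up to order $N=e^{C\Lambda}\log(1/\alpha)$ determines the knot type (Theorem 3).
- Without a bound on $\Lambda$, no finite set of data determines the knot type of a generic knot (Theorem 4).
- The order must grow at least linearly in $\Lambda$, both for the first-order S-matrix and for the exact response to one plane wave (Theorem 5).

We know of no earlier bound, upper or lower, on the order needed to determine a knot type from Aharonov-Bohm scattering.

Several tools come from other problems. The planar Born approximation is known to miss an s-wave term, which can be restored by a contact interaction or by extracting a power of the distance from the wave function [10, 11]. We adapt the second device to a curved line. We use the exponentially growing solutions of Sylvester and Uhlmann [12] in Hähner's periodic form [13]. Alberti and Santacesaria used such solutions to recover potentials in a known finite-dimensional space from finitely many measurements [14]. Scatterers invisible to finitely many measurements were constructed by Bonnet-Ben Dhia, Chesnel and Nazarov [15]. Their method needs the differential of the data to be onto. We replace this requirement by a maximal rank argument which allows the topology to change.

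Section 2 sets up the exact problem, and Section 3 solves it at weak flux. Section 4 recovers the knot type from finitely many partial waves. Section 5 constructs different knots with equal data. Section 6 treats torus knots and the lower bounds, and Section 7 concludes. The Appendices contain the geometric and analytic estimates.

## 2 The Vector Potential and the Exact S-Matrix

We set $\hbar=2M=1$, absorb the charge into the flux, and choose the unit of length so that the knots lie in the open unit ball $B_1$. The energy is $k^2>0$. Positive constants $c,C$ may change from line to line and, outside Section 5 and Appendix C, depend only on $k$.

### 2.1 Thick Knots

A knot $K$ is a smooth, oriented, embedded closed curve. It has thickness at least $\tau$ if its open normal discs of radius $\tau$ are disjoint. Equivalently [16],

$$\operatorname{dist}(y-x,\,T_xK)\le \frac{|y-x|^2}{2\tau}\qquad (x,y\in K). \tag{1}$$

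We write $\tau=1/\Lambda$, with $\Lambda\ge1$, and denote by $\mathcal K_\Lambda$ the set of such knots in $B_1$. Let $\mu$ be arclength on $K$ and $\rho(x)=\operatorname{dist}(x,K)$. Appendix A proves three facts.

**(G1)** For all $x$ and $r$, $\mu(B(x,r))\le C(r+\Lambda^2r^3)$. In particular the length of $K$ is at most $C\Lambda^2$.

**(G2)** There is an absolute constant $\epsilon_0\in(0,1)$ such that two knots of $\mathcal K_\Lambda$ at Hausdorff distance at most $\epsilon_0\tau$ are isotopic, as unoriented knots.

**(G3)** For each small $\beta>0$ there is a $\beta'\in(0,\beta)$ with the following property. If $K_1,K_2\in\mathcal K_\Lambda$, any two points of $B_3$ at distance at least $\beta\tau$ from $K_1\cup K_2$ are joined by a path in $B_4$, of length at most $C$, which stays at distance at least $\beta'\tau$ from $K_1\cup K_2$.

### 2.2 The Vector Potential

A flux $2\pi\alpha$ along $K$ has the Biot-Savart potential $\alpha a_0$, where

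$$a_0(x)=\frac12\oint_K\frac{dy\times(x-y)}{|x-y|^3}. \tag{2}$$

An integer shift of $\alpha$ is a gauge transformation, and a change of sign reverses the orientation. We therefore take $0<\alpha\le1/2$.

The exterior of $B_1$ is simply connected, so $a_0=\nabla\Phi$ there, with $\Phi=O(|x|^{-2})$. Fix a smooth cutoff $\chi$, equal to one on $B_{5/4}$ and supported in $B_{3/2}$, and put

$$a=a_0-\nabla\big((1-\chi)\Phi\big),\qquad D=\nabla-i\alpha a .$$

This gauge transformation tends to the identity at infinity and leaves the amplitude unchanged. The new potential vanishes outside $B_{3/2}$.

Thus the exterior multipole expansion can be gauged away. Correspondingly, the exterior Born integral of [9] reduces on the energy shell to a surface term on the auxiliary sphere. For the torus-knot moments listed in Section 4.1.2 of [9], the octopole term in fact cancels. Its first component is proportional to

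$$\tfrac{15}{2}(2\pi q)\,\hat x_2\,(\hat x_1^2+\hat x_2^2+\hat x_3^2)-\tfrac32(10\pi q)\,\hat x_2=0,$$

and the others vanish likewise. That amplitude is therefore independent of $q$.

### 2.3 The S-Matrix

Let $X_K$ be the space of $u\in L^2(B_2)$ which are locally in $H^1$ off $K$ and have $Du\in L^2(B_2)$. Smooth functions vanishing near $K$ are dense in $X_K$ (Appendix C). Finite energy is therefore the Friedrichs boundary condition, which describes an impenetrable solenoid of vanishing radius.

For an incident wave $v=e^{ik\omega\cdot x}$, we seek $u$ of finite energy near $K$ with $(D^2+k^2)u=0$ off $K$ and

$$u=v+f(\omega',\omega)\frac{e^{ik|x|}}{|x|}+O(|x|^{-2}),\qquad \omega'=x/|x| .$$

Let $\mathcal N$ be the outgoing Dirichlet-to-Neumann map on $\partial B_2$. It multiplies $Y_{\ell m}$ by $kh_\ell'(2k)/h_\ell(2k)$, which has negative real part and positive imaginary part. The problem is equivalent to

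$$\int_{B_2}\big(Du\cdot\overline{D\phi}-k^2u\bar\phi\big)-\int_{\partial B_2}(\mathcal Nu)\bar\phi=\int_{\partial B_2}(\partial_rv-\mathcal Nv)\bar\phi\qquad(\phi\in X_K). \tag{3}$$

The diamagnetic inequality $|\nabla|u||\le|Du|$ embeds $X_K$ in $L^6$. Together with local compactness off $K$, this makes the embedding in $L^2$ compact. Hence (3) is Fredholm of index zero.

If the right side vanishes, the imaginary part of (3) with $\phi=u$ gives $u=0$ outside $B_2$. Locally $u$ is a phase times a Helmholtz solution, and $\mathbb R^3\setminus K$ is connected, so $u=0$ everywhere. Thus (3) has a unique solution for every flux and energy.

The S-matrix is $S=1+\frac{ik}{2\pi}f$. Its partial waves are

$$f_{\ell'm'}(\omega)=\int\overline{Y_{\ell'm'}(\omega')}\,f(\omega',\omega)\,d\omega',\qquad f_{\ell'm',\ell m}=\int f_{\ell'm'}(\omega)\,Y_{\ell m}(\omega)\,d\omega .$$

We call the entries with $\ell,\ell'\le N$ the *block of order $N$*.

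## 3 The S-Matrix at Weak Flux

### 3.1 Strategy for Removing the Singularity

The term $\alpha^2a^2\sim\alpha^2/\rho^2$ in the Hamiltonian is not locally integrable. We cancel it with the electrostatic potential of the knot. Define

$$U(x)=\frac12\oint_K\frac{ds}{|x-y|},\qquad Z=\nabla(\chi U)+ia,\qquad u=e^{-\alpha\chi U}w .$$

Then $Du=e^{-\alpha\chi U}(\nabla-\alpha Z)w$, and off $K$ the wave equation becomes

$$(-\Delta-k^2+\alpha V)w=0,\qquad V=2Z\cdot\nabla+\operatorname{div}Z-\alpha\,Z\cdot Z . \tag{4}$$

Here $\operatorname{div}Z$ is the pointwise divergence, which vanishes in $B_{5/4}\setminus K$. The leading singularity of $Z$ is a complex null vector, so the $\rho^{-2}$ term in $Z\cdot Z$ is absent.

Put $\mathcal L=L^{5/3}(B_2)$ and $\mathcal H=W^{2,5/3}(B_2)$, so that $\mathcal H\subset W^{1,15/4}\subset L^\infty$. Appendix B shows that, for $K\in\mathcal K_\Lambda$ and $\alpha\le\Lambda^{-2}$,

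$$\|Z\|_{\mathcal L}\le C\Lambda^2,\qquad \|Z\cdot Z\|_{\mathcal L}\le C\Lambda^4,\qquad \|V\|_{\mathcal H\to\mathcal L}\le C\Lambda^2 . \tag{5}$$

Let $G:\mathcal L\to\mathcal H$ have the kernel $e^{ik|x-y|}/4\pi|x-y|$. For $\alpha\le c\Lambda^{-2}$, the Neumann series for $w=(1+\alpha GV)^{-1}v$ converges.

Near $K$ we have $U\ge\log(\tau/\rho)$. Hence $e^{-\alpha U}Z=O(\rho^{\alpha-1})$ is square integrable, and $u$ has finite energy. By uniqueness, $u$ is the exact scattering solution.

For two Helmholtz solutions $v',v$ in $B_2$, define

$$T(v',v)=\int v'\,V(1+\alpha GV)^{-1}v=\int v'\,(1+\alpha VG)^{-1}Vv . \tag{6}$$

With $\mathbf k=k\omega$ and $\mathbf k'=k\omega'$, the far field of $w=v-\alpha GVw$ is

$$f(\omega',\omega)=-\frac{\alpha}{4\pi}\,T(e^{-i\mathbf k'\cdot x},e^{i\mathbf k\cdot x}). \tag{7}$$

The block of order $N$ is thus equivalent to the restriction of $T$ to the span of the $j_\ell(k|x|)Y_{\ell m}$ with $\ell\le N$.

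### 3.2 Calculation of the First-Order Term

By (5), on plane waves $T=T_0+O(\alpha\Lambda^4)$, where

$$T_0(v',v)=\int v'\,(2Z\cdot\nabla+\operatorname{div}Z)\,v .$$

Since $\Delta U=-2\pi\mu$, the distributional divergence of $Z$ is $\operatorname{div}Z-2\pi\mu$. Integration by parts gives

$$T_0=2\pi\oint_K v'v\,ds+\int Z\cdot J,\qquad J=v'\nabla v-v\nabla v' .$$

The current $J$ is divergence-free, so the gradient part of $Z$ drops out. Moreover $J=\nabla\times b$, with $b(x)=\int_0^1s\,J(sx)\times x\,ds$. The curl of $a$ is $2\pi$ times the unit current along $K$, so

$$T_0(v',v)=2\pi\oint_K v'v\,ds+i\int a\cdot J=2\pi\oint_K\big(v'v\,ds+i\,b\cdot dy\big). \tag{8}$$

We call the block obtained from $T_0$ the *first-order block*. For plane waves put $\xi=\mathbf k-\mathbf k'$. Up to a gradient, $b=2(\mathbf k'\times\mathbf k)e^{i\xi\cdot x}/|\xi|^2$. We have obtained the following.

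**Theorem 1.** *For $K\in\mathcal K_\Lambda$ and $\alpha\le c\Lambda^{-2}$, the exact amplitude is given by the convergent series (6), (7). Uniformly in the directions,*

$$f=-\frac\alpha2\oint_Ke^{i\xi\cdot y}\,ds-i\alpha\,\frac{\mathbf k'\times\mathbf k}{|\xi|^2}\cdot\oint_Ke^{i\xi\cdot y}\,dy+O(\alpha^2\Lambda^4), \tag{9}$$

*where the forward value is defined by continuity.*

The second term is the full Born amplitude, with all multipoles included. The first term has the same order in the flux and is absent from the Born approximation. For a straight line, the two combine into the familiar factor $1\pm i\cot(\theta/2)$.

## 4 Recovering the Knot from Finitely Many Partial Waves

Throughout this section $K_1,K_2\in\mathcal K_\Lambda$ carry the same flux, and subscripts distinguish the two knots. Suppose that their Hausdorff distance exceeds $\epsilon_0\tau$. After relabelling, there is a point

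$$x_0\in K_1\quad\text{with}\quad\operatorname{dist}(x_0,K_2)>\epsilon_0\tau . \tag{10}$$

We show that (10) is incompatible with the equality of sufficiently many partial waves. Isotopy then follows from (G2).

### 4.1 Weak Flux

#### 4.1.1 Resolution of the arclength measure

Write $\hat\mu(\xi)=\oint e^{i\xi\cdot y}ds$. Fix a Schwartz function $\psi\ge0$, with $\psi(0)>0$, whose Fourier transform is supported in the unit ball. Let $\Omega=C_0\Lambda$, with $C_0\ge1$.

The integral of $\psi(\Omega(y-x_0))$ over $K_1$ is at least $c/\Omega$. By (10), (G1) and $\psi(x)\le C|x|^{-4}$, its integral over $K_2$ is at most

$$C\sum_{j\ge0}(2^jC_0)^{-4}\,8^j\tau\le CC_0^{-3}/\Omega .$$

Fixing $C_0$ large and using Fourier inversion, we find

$$\sup_{|\xi|\le\Omega}|\hat\mu_1(\xi)-\hat\mu_2(\xi)|\ge c/\Lambda . \tag{11}$$

These momentum transfers may far exceed $2k$, so we reach them with complex momenta. Given $|\xi|\le\Omega$, choose orthonormal vectors $e_1,e_2$ perpendicular to $\xi$ and set

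$$\eta=\pm\Big(i\Omega e_1+\sqrt{\Omega^2+k^2-|\xi|^2/4}\;e_2\Big),\qquad\zeta=\eta+\xi/2,\qquad\zeta'=\eta-\xi/2 .$$

Then $\zeta\cdot\zeta=\zeta'\cdot\zeta'=k^2$ and $|\zeta|,|\zeta'|\le C\Lambda$. For $v=e^{i\zeta\cdot x}$ and $v'=e^{-i\zeta'\cdot x}$, the current $J=2i\eta e^{i\xi\cdot x}$ is odd in $\eta$. By (8),

$$\frac12\sum_\pm T_0(e^{-i\zeta'\cdot x},e^{i\zeta\cdot x})=2\pi\hat\mu(\xi). \tag{12}$$

#### 4.1.2 Truncation of the partial waves

Let $\Pi_N$ project onto $\ell\le N$. A Helmholtz solution in $B_2$ satisfies

$$\|v-\Pi_Nv\|_{C^1(B_{3/2})}\le C(7/8)^N\|v\|_{L^1(B_2)} .$$

To see this, bound $v$ in $L^2(B_{15/8})$ by interior regularity and use $j_\ell(z)\sim z^\ell/(2\ell+1)!!$. The ratio of the radii is $4/5$, and the larger number $7/8$ absorbs powers of $\ell$.

The coefficients of $V$ are supported in $B_{3/2}$, so (5) and (6) give $|T(v',v)|\le C\Lambda^2\|v'\|_{C^1(B_{3/2})}\|v\|_{C^1(B_{3/2})}$. If the exact blocks of order $N$ agree, it follows that

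$$|(T_1-T_2)(v',v)|\le C\Lambda^2(7/8)^N\|v'\|_{L^1(B_2)}\|v\|_{L^1(B_2)} . \tag{13}$$

The same estimate holds for $T_0$ if the first-order blocks agree. In that case (12) gives $|\hat\mu_1-\hat\mu_2|\le e^{C\Lambda}(7/8)^N$, which contradicts (11) once $N\ge C\Lambda$.

#### 4.1.3 Multiple scattering

Inserting the exponentials directly into the exact $T$ would magnify its higher-order terms by $e^{C\Lambda}$. We avoid this by using exact growing solutions.

On a cube of side $2\pi$ containing $B_2$, with edges along $e_1,e_2,e_1\times e_2$, consider $P_\zeta=-\Delta-2i\zeta\cdot\nabla$ on Fourier modes $n\in\mathbb Z^3+e_1/2$. Its symbol $|n|^2+2\zeta\cdot n$ has imaginary part of modulus at least $\Omega$. The symbol also has modulus at least $|n|^2/2$ when $|n|\ge4|\zeta|$. Hence $\|P_\zeta^{-1}\|_{L^2\to H^2}\le C\Lambda$. The identity

$$P_\zeta^{-1}=(-\Delta)^{-1}+P_\zeta^{-1}(2i\zeta\cdot\nabla)(-\Delta)^{-1},$$

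together with $W^{2,5/3}\subset H^1$, then gives $\|P_\zeta^{-1}\|_{\mathcal L\to\mathcal H}\le C\Lambda^2$.

Put $G_\zeta=e^{i\zeta\cdot x}P_\zeta^{-1}e^{-i\zeta\cdot x}$. Like $G$, it is a right inverse of $-\Delta-k^2$ in $B_2$, and a left inverse on $C_c^\infty(B_2)$. Also, $e^{-i\zeta\cdot x}Ve^{i\zeta\cdot x}=V+2i\zeta\cdot Z$ has norm at most $C\Lambda^3$. For $\alpha\le c\Lambda^{-5}$ we may therefore define a function $w\in\mathcal H$ and a functional $\lambda$ on $\mathcal L$ by

$$w=(1+\alpha G_\zeta V_1)^{-1}e^{i\zeta\cdot x},\qquad\lambda(g)=\int_{B_2} e^{-i\zeta'\cdot x}(1+\alpha V_2G_{\zeta'})^{-1}g .$$

After the exponentials are factored out, both Neumann series have ratio at most $C\alpha\Lambda^5$. The remaining factor $e^{i\xi\cdot x}$ has modulus one. Thus

$$\lambda\big((V_1-V_2)w\big)=(T_{0,1}-T_{0,2})(e^{-i\zeta'\cdot x},e^{i\zeta\cdot x})+O(\alpha\Lambda^8). \tag{14}$$

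Now set $v=(1+\alpha GV_1)w$, and define $v'\in L^{5/2}(B_2)$ by $\int v'g=\lambda((1+\alpha V_2G)g)$. Both have norm at most $e^{C\Lambda}$, and $v$ solves the Helmholtz equation by construction.

So does $v'$. Indeed, if $g=(-\Delta-k^2)\phi$ with $\phi\in C_c^\infty(B_2)$, then $Gg=G_{\zeta'}g=\phi$, and so $\int v'g=\int e^{-i\zeta'\cdot x}g=0$.

From (6) we have

$$(T_1-T_2)(v',v)=\int v'(1+\alpha V_2G)^{-1}(V_1-V_2)(1+\alpha GV_1)^{-1}v=\lambda\big((V_1-V_2)w\big).$$

If the exact blocks agree, (12), (13) and (14) give

$$\sup_{|\xi|\le\Omega}|\hat\mu_1-\hat\mu_2|\le e^{C\Lambda}(7/8)^N+C\alpha\Lambda^8 .$$

This contradicts (11) when $N\ge C\Lambda$ and $\alpha\le c\Lambda^{-9}$.

**Theorem 2.** *There are $c,C>0$, depending only on $k$, such that for $N\ge C\Lambda$ two knots of $\mathcal K_\Lambda$ are isotopic in either of the following cases:*

*(a) their first-order blocks of order $N$ agree;*

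*(b) $0<\alpha\le c\Lambda^{-9}$ and their exact blocks of order $N$ agree.*

### 4.2 Arbitrary Flux

At strong flux we use the Aharonov-Bohm phase directly. Fix one direction $\omega$, and assume that $f_{\ell m}(\omega)$ is the same for both knots for all $\ell\le N$. Let $u_1,u_2$ be the total waves, and put $M=\max_j\|u_j\|_{L^2(B_5)}$.

We need the three-ball inequality [17]. There are $C$, $r_*$ and $\theta\in(0,1)$, depending only on $k$, such that a Helmholtz solution in $B(x,4r)$, with $r\le r_*$, obeys

$$\|g\|_{L^2(B(x,2r))}\le C\,\|g\|_{L^2(B(x,r))}^{\theta}\,\|g\|_{L^2(B(x,4r))}^{1-\theta} .$$

Consider a chain of $n$ such balls with consecutive centres at most $r$ apart. If the norms on the large balls are at most $2M$, and the norm on the first small ball is at most $\varepsilon M$, iteration gives

$$\|g\|_{L^2(\text{last small ball})}\le CM\varepsilon^{\theta^n}. \tag{15}$$

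On a chain avoiding the knots, we remove the vector potential ball by ball. Each $u_j$ then becomes a Helmholtz solution $\tilde u_j$ of the same modulus, continued analytically along the chain.

#### 4.2.1 A lower bound for the wave

Let $u$ be the wave whose norm equals $M$. Since $|h_\ell(kr)|$ decreases in $r$, the norm of $u-v$ on $B_5\setminus B_3$ is controlled by its norm on $B_3\setminus B_2$. The spherical mean of $u$ on the latter shell is $j_0$ plus a multiple of $h_0$, and its norm is bounded below independently of that multiple. This controls $v$ as well, so $M\le C\|u\|_{L^2(B_3)}$.

Testing the equation with a cutoff and using the diamagnetic and Sobolev inequalities gives $\|u\|_{L^6(B_2)}\le CM$. By (G1), the $\beta\tau$-neighbourhood of $K_1\cup K_2$ has volume at most $C\beta^2$. The $L^2$ norm of $u$ there is therefore at most $C\beta^{2/3}M$.

Fix $\beta\le\epsilon_0/2$ so small that the rest of $B_3$ carries norm at least $cM$. Take $\beta'$ from (G3), decreased if necessary so that $r=\beta'\tau/4\le r_*$. Some ball of radius $r$ centred in the rest of $B_3$ carries norm at least $cr^{3/2}M$.

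Let $y\in B_3$ be any point at distance at least $\beta\tau$ from both knots. By (G3), it is joined to that ball by a chain with $n\le C\Lambda$. Applying (15) from $y$ to that ball gives

$$\|u\|_{L^2(B(y,r))}\ge M\exp(-e^{C\Lambda}). \tag{16}$$

#### 4.2.2 Continuation around a meridian

Outside $B_{3/2}$, the difference $u_1-u_2$ is outgoing and contains only $\ell>N$. We have $|h_\ell(5k/2)|\le C(4/5)^\ell|h_\ell(2k)|$. Hence the norm of this difference on a ball $B(x_*,r)$, with $|x_*|=11/4$, is at most $C(4/5)^NM$.

Take the meridian circle of radius $\epsilon_0\tau/2$ about the point $x_0$ of (10). It links $K_1$ once, does not link $K_2$, and stays at distance at least $\beta\tau$ from both. Continue $\tilde u_1-\tilde u_2$ from $x_*$ to a point $y$ of this circle, and then once around the circle. Both chains have $n\le C\Lambda$. In $L^2(B(y,r))$, (15) gives

$$\|\tilde u_1-\tilde u_2\|\le\varepsilon'M,\qquad\|e^{\pm2\pi i\alpha}\tilde u_1-\tilde u_2\|\le\varepsilon'M,\qquad\varepsilon'=C\exp(-Ne^{-C\Lambda}).$$

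Eliminating either function yields

$$\|u_j\|_{L^2(B(y,r))}\le\frac{\varepsilon'M}{\sin\pi\alpha}\le\frac{\varepsilon'M}{2\alpha}\qquad(j=1,2).$$

With a larger constant $C$, this contradicts (16) when $N\ge e^{C\Lambda}\log(1/\alpha)$.

**Theorem 3.** *Let $0<\alpha\le1/2$ and $k>0$, and fix one incident direction $\omega$. If two knots of $\mathcal K_\Lambda$ have the same exact partial waves $f_{\ell m}(\omega)$ for all $\ell\le e^{C\Lambda}\log(1/\alpha)$, they are isotopic.*

We have in fact shown that their Hausdorff distance is at most $\epsilon_0/\Lambda$. The classes $\mathcal K_\Lambda$ increase with $\Lambda$. Letting $\Lambda\to\infty$ therefore shows that one complete far-field pattern determines the curve itself.

## 5 Different Knots with the Same Scattering Data

We now drop the thickness bound. Let $F(K)\in\mathbb R^n$ list the real and imaginary parts of finitely many values $f(\omega',\omega)$, $f_{\ell m}(\omega)$ or $f_{\ell'm',\ell m}$, at finitely many energies. The list may also contain finitely many multipole moments $\oint y^\nu dy_i$.

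We regard $F$ as a function on the space $\mathcal E$ of smooth embeddings $\gamma:S^1\to B_1$, with the $C^1$ topology. The components of $\mathcal E$ are the oriented knot types.

### 5.1 Dependence on the Shape

Every embedding near $\gamma$ can be written as $\Psi\circ\gamma$, with $\Psi=\mathrm{id}+\Xi$. Here $\Xi$ is compactly supported in $B_1$ and depends linearly and continuously on the displacement of the curve.

The push-forward of $a$ by $\Psi$ is gauge equivalent to the potential of the new knot. Pulling (3) back by $\Psi$ therefore keeps $K$, $a$ and the boundary terms fixed. The volume integrand becomes

$$\det(\Psi')\Big[(\Psi')^{-1}(\Psi')^{-T}Du\cdot\overline{D\phi}-k^2u\bar\phi\Big]. \tag{17}$$

This is an analytic perturbation of an invertible operator on $X_K$. Hence $F$ is real-analytic near each point of $\mathcal E$.

Let $d$ be the maximum rank of the differential $dF_\gamma$ over all embeddings of all knot types. Call $\gamma$ *regular* if its rank equals $d$. The regular embeddings form an open set.

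### 5.2 Changing the Type by a Thin Modification

Given $\gamma$ and any target type, choose a regular projection of $\gamma$ along a unit vector $e$. Changing a suitable set of crossings produces the unknot.

At each chosen crossing, let $s_j$ be the parameter of the upper strand. Take a bump function $0\le\varphi\le1$ with $\varphi(0)=1$, and add to $\gamma(s)$ the displacement

$$-h_j\,\varphi\big((s-s_j)/\delta\big)\,e ,$$

where $h_j$ is slightly larger than the height difference of the two strands. For small $\delta$, this preserves the projection and changes exactly that crossing.

At a parameter $s_0$ away from the crossings, also add $\delta\,\kappa((s-s_0)/\delta)$. Here $\kappa$ is compactly supported, and $\sigma\mapsto\sigma\gamma'(s_0)+\kappa(\sigma)$ is a long knot of the target type. For small $\delta$, this forms the connected sum with that type.

The resulting embeddings $\gamma_\delta$ have the target type and depend smoothly on $\delta>0$. Put $\gamma_0=\gamma$. The modifications shrink onto finitely many segments and a point, and such a set has zero capacity in three dimensions. Appendix C deduces the following.

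**Lemma.** *Let $\Psi_t=\mathrm{id}+\sum_jt_j\Xi_j$, for finitely many smooth fields $\Xi_j$ compactly supported in $B_1$. Then $g(\delta,t)=F(\Psi_t\circ\gamma_\delta)$ and $\partial_tg$ are continuous up to $\delta=0$, for $t$ near zero.*

Applying the Lemma to one regular embedding shows that every knot type contains regular embeddings.

They are also dense. Let $\mathcal U\subset\mathcal E$ be a convex neighbourhood containing a regular point. Along the segment from that point to any other point of $\mathcal U$, some $d\times d$ minor of $dF$ is analytic and not identically zero. So regular points are dense in $\mathcal U$. The closure of the regular set is therefore open and closed, and it meets every component of $\mathcal E$.

### 5.3 Restoring the Data Exactly

Let $\gamma$ be regular. Choose fields $\Xi_1,\dots,\Xi_d$ and a coordinate projection $P:\mathbb R^n\to\mathbb R^d$ such that $\partial_tPg(0,0)$ is invertible. The implicit function theorem with a continuous parameter gives a continuous function $t(\delta)$, smooth for $\delta>0$, with

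$$t(0)=0,\qquad Pg(\delta,t(\delta))=PF(\gamma).$$

This fixes $d$ of the $n$ data. To see that the others are fixed too, put $\tilde\gamma_\delta=\Psi_{t(\delta)}\circ\gamma_\delta$.

For small $\delta>0$, the projection $P$ maps the range of $dF$ at $\tilde\gamma_\delta$ onto $\mathbb R^d$. By the definition of $d$, that range has dimension at most $d$, so $P$ is injective on it. The vector $\frac{d}{d\delta}F(\tilde\gamma_\delta)$ lies in this range and is annihilated by $P$. It therefore vanishes. Thus $F(\tilde\gamma_\delta)$ is constant for small $\delta>0$, and by the Lemma it equals $F(\gamma)$.

**Theorem 4.** *Fix any flux and any finite list of data $F$. There is an open dense set of knots $K\subset B_1$ with the following property: every oriented knot type has a representative $K'\subset B_1$ with $F(K')=F(K)$ exactly.*

In particular, every multipole moment and S-matrix element of a generic trefoil, up to any given order, is matched simultaneously by some unknot. A function of finitely many such data which is a knot invariant must be constant on all knots.

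## 6 Torus Knots, Factorization and Lower Bounds

### 6.1 A Selection Rule and Chirality

Let $Q\in O(3)$, and let $K'$ be the curve $QK$, with its orientation reversed if $\det Q=-1$. Formula (2) gives $a_0^{K'}(Qx)=Qa_0^K(x)$. By uniqueness of the scattering solution,

$$f_{K'}(Q\omega',Q\omega)=f_K(\omega',\omega). \tag{18}$$

For coprime $p,q\ge2$, consider the torus knot $y(t)=X(pt,qt)$, $0\le t\le2\pi$, where

$$X(\varphi,\vartheta)=\big((R_0+r_0\cos\vartheta)\cos\varphi,\ (R_0+r_0\cos\vartheta)\sin\varphi,\ -r_0\sin\vartheta\big).$$

It is invariant under rotation through $2\pi/q$ about the third axis. Hence, at every flux and energy,

$$f_{\ell'm',\ell m}=0\quad\text{unless}\quad m\equiv m'\pmod q . \tag{19}$$

For a plane wave along that axis, only $m'\in q\mathbb Z$ occurs, so the partial waves with $\ell'<q$ all have $m'=0$. These are unchanged by the reflection $x_2\mapsto-x_2$, which turns the $(p,q)$ knot into the $(p,-q)$ knot. By (18), the two knots have the same exact axial partial waves for all $\ell'<q$. They are not isotopic, since nontrivial torus knots are chiral [18].

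### 6.2 Factorization

If $2N<q$, the block of order $N$ is diagonal in $m$. For $v=j_\ell Y_{\ell m}$ and $v'=j_{\ell'}\overline{Y_{\ell'm}}$, both $v'v$ and the field $b$ are invariant under rotations about the axis. Formula (8) becomes

$$\frac{T_0}{2\pi}=\int_0^{2\pi}\Big[v'v\,\sqrt{p^2(R_0+r_0\cos\vartheta)^2+q^2r_0^2}+ip\;b\cdot\partial_\varphi X+iq\;b\cdot\partial_\vartheta X\Big]d\vartheta . \tag{20}$$

The Born part is thus $p$ times the average Born amplitude of the latitude circles, plus $q$ times that of a meridian circle. This is a gauge-invariant form of the factorization noticed in [9], valid at every order below $q/2$. The arclength term does not decompose in this way.

### 6.3 The Linear Lower Bound

Consider a closed braid in a tube of radius $1/(4q)$ about a circle of radius $1/2$, obtained by repeating a fixed smooth pattern $q$ times. After magnification by $q$, its strands are graphs over the circle. Their first and second derivatives are bounded, and their separation is bounded below, uniformly in $q$. By (1), the original curve has thickness at least $c/q$.

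This applies to the $(2,\pm q)$ torus knots with $q$ odd. So Section 6.1 gives a linear lower bound for a single incident wave.

For the whole first-order block, consider the two words in the three-strand braid group

$$w_1=\sigma_1\sigma_1\sigma_1^{-1}\sigma_2\sigma_2\sigma_2^{-1},\qquad w_2=\sigma_1\sigma_1\sigma_2\sigma_2\sigma_1^{-1}\sigma_2^{-1}.$$

Realize each letter by a fixed geometric piece in a sector of angle $2\pi/(6q)$, with the strands parallel to the core circle near the ends of the sector. Let $K_j$ be the closure of $w_j^q$. Both words induce three-cycles, so these are knots when $3\nmid q$.

Both knots obey (19), and so do their first-order blocks. For $2N<q$, the surviving entries are given by (8) with rotation-invariant integrands. Each entry is therefore a sum of contributions from the letters, regardless of their order. Since $w_1$ and $w_2$ contain the same letters, the first-order blocks agree.

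To distinguish the knots, we use Burau's formula for the Alexander polynomial at $-1$ [18]. The determinant of a knot given as the closure of a three-strand braid is $|2-\operatorname{tr}\mathsf M|$, where $\mathsf M$ is the image of the braid under

$$\sigma_1\mapsto\begin{pmatrix}1&1\\0&1\end{pmatrix},\qquad\sigma_2\mapsto\begin{pmatrix}1&0\\-1&1\end{pmatrix}.$$

The images of $w_1$ and $w_2$ are $\begin{pmatrix}0&1\\-1&1\end{pmatrix}$ and $\begin{pmatrix}2&5\\1&3\end{pmatrix}$. The first has order six, so $K_1$ has determinant at most $4$. The second has trace $5$, so $K_2$ has determinant at least $21$ for $q\ge2$. Choosing $q$ comparable to $\Lambda$ and prime to $6$ completes the proof of the following.

**Theorem 5.** *For all sufficiently large $\Lambda$, the class $\mathcal K_\Lambda$ contains:*

*(a) two non-isotopic knots whose exact partial waves $f_{\ell m}(\omega)$, for a prescribed direction $\omega$, agree for all $\ell\le c\Lambda$ at every flux and energy;*

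*(b) two non-isotopic knots whose first-order blocks of order $c\Lambda$ agree at every energy.*

## 7 Conclusions and Outlook

The multipole order at which a knot type becomes visible is governed by the ratio $\Lambda$ of size to thickness. To first order in the flux, which is the regime studied in [9], Theorems 2 and 5 show that the order needed over the class $\mathcal K_\Lambda$ is proportional to $\Lambda$. The linear upper bound persists for the exact S-matrix at polynomially small flux. At arbitrary non-integer flux one incident wave suffices, while without a thickness bound no finite order does.

Some questions remain open. For one incident wave there is a gap between our linear lower bound and exponential upper bound. For the full exact block we have not proved a linear lower bound, and the exponent $9$ in Theorem 2 has not been optimized. Our statements also concern noise-free data. It would be useful to know the precision required in a measurement, and to extend the bounds to linked solenoids with unequal fluxes.

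## 8 Appendix

### 8.1 Appendix A: Geometry of Thick Knots

We use (1), which bounds the curvature by $\Lambda$. We also use the fact that points of $K$ with $|x-y|\le\tau$ are joined by an arc of length at most $2|x-y|$ [19].

**(G1).** The arc bound gives $\mu(B(x,r))\le Cr$ for $r\le\tau/2$. For larger $r$, the normal discs of radius $\tau$ over $K\cap B(x,r)$ are disjoint. They fill a volume $\pi\tau^2\mu(B(x,r))$ inside $B(x,3r)$, which gives the claim.

**(G2).** Let the Hausdorff distance be at most $\epsilon\tau$, and let $\pi$ be the nearest-point projection onto $K_1$. Take $y,y'\in K_2$ separated by an arc of length $\sqrt\epsilon\,\tau$. The chords $y'-y$ and $\pi(y')-\pi(y)$ have lengths comparable to $\sqrt\epsilon\,\tau$ and differ by at most $2\epsilon\tau$. By (1), the tangent lines at $y$ and $\pi(y)$ make an angle $O(\sqrt\epsilon)$.

For small $\epsilon$, the map $\pi:K_2\to K_1$ is therefore a local diffeomorphism, and hence onto. It is also injective. Two points in the same normal disc would span a chord perpendicular to the tangent of $K_1$ and, by (1), nearly parallel to that of $K_2$. Sliding along the normal segments gives the isotopy.

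**(G3).** By (G1), the part of $K_1\cup K_2$ in a ball of radius $3\tau$ can be covered by $C/\beta$ balls of radius $\beta\tau$. For small $\beta$, every ball of radius $\tau/4$ thus contains a point at distance at least $\beta\tau$ from the knots.

Divide the straight segment between the given endpoints into steps of length at most $\tau/2$, and move each interior vertex to such a point. For consecutive vertices $x,y$, cover the nearby part of the knots by $C/\beta'$ balls of radius $\beta'\tau$, with $\beta'\le\beta/4$. Each doubled ball subtends a solid angle at most $C(\beta'/\beta)^2$ from $x$ and from $y$.

Consider the points $z\in B(x,\tau/4)$ for which $[x,z]$ or $[z,y]$ passes within $\beta'\tau$ of a knot. They have volume at most $C\beta'\beta^{-2}\tau^3$. For small $\beta'$, some $z$ lies outside this set. Joining the resulting two-segment paths proves (G3).

### 8.2 Appendix B: Bounds on the Interaction

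A dyadic decomposition and (G1) give

$$|Z|\le C(\rho^{-1}+\Lambda^2),\qquad|\operatorname{div}Z|\le C\Lambda^2 .$$

In the cutoff shell, all the fields and their derivatives are bounded by a multiple of the length of $K$.

For $\rho<\tau/4$, write $x=y_0+\rho\mathbf n$ with $y_0\in K$, and let $\mathbf t$ be the unit tangent at $y_0$. On the arc $|s|\le\tau$,

$$y(s)=y_0+s\mathbf t+O(\Lambda s^2),\qquad y'(s)=\mathbf t+O(\Lambda s),\qquad c(\rho+|s|)\le|x-y(s)|\le\rho+|s| .$$

The last inequality gives $U\ge\log(\tau/\rho)$.

Replacing this arc by its tangent segment changes $Z$ by at most $C\Lambda\int_0^\tau ds/(\rho+s)$. The rest of $K$ is at distance at least $\tau/4$ from $x$ and contributes $O(\Lambda^2)$. Extending the segment to a full line costs $O(\Lambda)$. Therefore

$$Z=\frac{-\mathbf n+i\,\mathbf t\times\mathbf n}{\rho}+O\big(\Lambda^2\log(\tau/\rho)\big).$$

The leading term has zero square, so $|Z\cdot Z|\le C\Lambda^4(\tau/\rho)^{7/6}$ in this tube. Outside it, $|Z\cdot Z|\le C\Lambda^4$. Since $\frac76\cdot\frac53<2$ and the tube has bounded volume, the first two bounds in (5) follow.

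Finally, apply the planar Hardy inequality, valid for exponents below two, on the normal discs with a cutoff at radius $\tau/2$. This gives

$$\|g/\rho\|_{\mathcal L}\le C\big(\|\nabla g\|_{\mathcal L}+\Lambda\|g\|_{\mathcal L}\big).$$

Taking $g=\nabla w$ and using $\mathcal H\subset L^\infty$, we obtain $\|V\|_{\mathcal H\to\mathcal L}\le C(\Lambda^2+\alpha\Lambda^4)$. This completes (5).

### 8.3 Appendix C: Thin Modifications

**Density.** Let $\Sigma\supset K$ be a finite union of smooth compact curves and points in $B_1$. Suppose that $u\in L^2(B_2)$ is locally in $H^1$ off $\Sigma$, with $Du\in L^2$. The truncations $u\min(1,n/|u|)$ converge to $u$ in the energy norm, so we may assume that $u$ is bounded.

Multiply $u$ by a cutoff which vanishes within distance $\epsilon^2$ of $\Sigma$, equals one beyond distance $\epsilon$, and interpolates logarithmically. The squared $L^2$ norm of its gradient is $O(1/|\log\epsilon|)$. After mollification, $u$ is a limit of smooth functions vanishing near $\Sigma$. Hence $u\in X_K$, and such functions are dense in $X_K$.

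**Proof of the Lemma.** Let $\Sigma$ consist of $K$ and the segments onto which the modifications shrink. The cycle $K_\delta-K$ bounds ruled surfaces of area $O(\delta)$, which lie within $O(\delta)$ of these segments and of $\gamma(s_0)$. By Stokes' theorem, $a_\delta\to a$ locally uniformly off $\Sigma$. The multipole moments of $\Psi_t(K_\delta)$, which are polynomials in $t$, converge for the same reason.

Let $u_\delta$ be bounded in $X_{K_\delta}$ as $\delta\to0$. It is bounded in $L^6$, and in $H^1$ on compact subsets of $\overline{B_2}\setminus\Sigma$. Along a subsequence, $u_\delta\to u$ in $L^2$, $D_\delta u_\delta\to Du$ weakly in $L^2$, and the boundary traces converge weakly. By the density statement, $u\in X_K$. We may pass to the limit in (3), and in its version (17), for test functions vanishing near $\Sigma$. These are dense in $X_K$.

The inverses of the operators in (3) are uniformly bounded for small $\delta$. Otherwise there would be unit vectors $u_\delta$ whose images tend to zero. Their limit would solve the homogeneous problem for $K$ and hence vanish. The real part of the equation gives $\|D_\delta u_\delta\|^2\le k^2\|u_\delta\|^2+o(1)\to0$, a contradiction.

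The perturbation (17) has norm $O(|t|)$ uniformly in $\delta$, also for complex $t$. The complex scattering data of $\Psi_t(K_\delta)$ therefore extend holomorphically to a fixed ball about $t=0$, with a uniform bound. For real $t$, the compactness argument and uniqueness show that they converge to the data of $\Psi_t(K)$. By Vitali's theorem, the convergence is locally uniform together with all $t$-derivatives. This proves the Lemma.
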